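\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\n}{\underline n}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
\textbf{Flexible Lie-admissible algebras of prime characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

We solve Albert's problem on finite-dimensional flexible algebras with a semisimple commutator Lie algebra over an algebraically closed field of characteristic $p>3$. If the commutator algebra is simple, the algebra is either a Lie algebra, or is built on the elements of trace zero of a matrix algebra or of a divided power Poisson algebra. We then describe the multiplication for an arbitrary semisimple commutator algebra, not necessarily a direct sum of simple ones, and determine which of the resulting algebras are power-associative.

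\section{Introduction}

An algebra $A$ is called Lie-admissible if the commutator turns it into a Lie algebra $A^{(-)}$. This notion and the flexible law $(xy)x=x(yx)$ both go back to Albert \cite{Alb}. Associative and Lie algebras have both properties, and Albert raised the problem of determining the flexible Lie-admissible algebras for which $A^{(-)}$ is semisimple. He worked with power-associative algebras. Later the problem was studied without this restriction.

In characteristic $0$, over an algebraically closed field, the answer has long been known. Laufer and Tomber \cite{LT} showed that in the power-associative case $A$ is a Lie algebra. The general case was settled in 1981 by Benkart and Osborn \cite{BO} and by Okubo and Myung \cite{OM}: the only simple Lie algebras which give something else are $\mathfrak{sl}_N$, $N\geq3$, and each of them gives a one-parameter family. Benkart \cite{Ben} later weakened flexibility to third-power associativity.

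In prime characteristic only special cases were treated. Myung \cite{My1} extended the Laufer--Tomber theorem to centerless algebras with one-dimensional root spaces and a split abelian Cartan subalgebra which is nil in $A$. In \cite{My2} he studied classical subalgebras complemented by an ideal, and there he met multiplications given by linear functionals, a special case of those in our section 6. Classical and generalized Witt algebras are discussed in the monograph \cite{My3}, and algebras of Witt type were also considered by Benayadi and Chopp \cite{BC}. Castillo-Ramirez and Elduque \cite{CE} studied invariant products on irreducible modules over the Witt algebra, and Caranti \cite{Car} counted the group-equivariant bilinear maps on classical Lie algebras. To our knowledge the problem remained open for simple Lie algebras in general, in particular for filtered Hamiltonian and Melikian algebras, and for semisimple algebras which are not direct sums of simple ones.

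Here we solve the problem for all $p>3$. When $A^{(-)}$ is simple there is exactly one family which has no counterpart in characteristic $0$. It lives on the Hamiltonian algebras of the first type and of dimension $p^k-1$ (Theorem \ref{simple}). Like the matrix family, it comes from a noncommutative Jordan algebra, namely from a nodal algebra of the kind studied by Schafer \cite{Sch} and Scribner \cite{Scr}. When $A^{(-)}$ is semisimple, the only further products have the form $\varphi(x)y+\varphi(y)x$, where $\varphi$ takes values in the centroid of the socle (Theorem \ref{semisimple}). Theorem \ref{pa} singles out the power-associative algebras. It shows that the Laufer--Tomber theorem holds for direct sums of simple Lie algebras, but not for all semisimple ones.

Like Popov \cite{Pop}, we split the product into a circle product and a bracket. He regards a noncommutative Jordan superalgebra as a space with two multiplications, fixes the Jordan one, and treats the operators of the bracket as unknowns. In section 7 of \cite{Pop} these operators are shown to vanish because their images form a submodule confined to one Peirce component. One step of our proof is similar, with the bracket fixed, the circle product unknown, and the standard grading in place of the Peirce decomposition. The image of a suitable unknown operator is then a module over a centralizer, confined to the lowest degrees, and this determines the product. The passage from graded to filtered algebras by leading terms is standard. It was recently used for Hom--Lie structures by Sun, Zhang and Zhu \cite{SZZ}. In our situation the leading term need not vanish, and a trace computation detects the exceptions.

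The plan is as follows. Section 2 contains the facts that we use and the examples. Sections 3, 4 and 5 deal with classical, graded and filtered simple Lie algebras. Section 6 treats semisimple Lie algebras, and section 7 treats power-associativity.

\section{Preliminaries}

\subsection{Notations and defining identities}
The base field $\F$ is algebraically closed of characteristic $p>3$. All algebras are finite-dimensional, except for the ambient algebras $\OO(m)$, $W(m)$ and their completions. Operators act on the left. A Lie algebra is \emph{semisimple} if it has no nonzero solvable ideals. In an algebra $A$ we put
\[[x,y]=xy-yx,\qquad x\circ y=\tfrac12(xy+yx),\qquad\text{so that}\quad xy=x\circ y+\tfrac12[x,y].\]

\begin{Def}
Let $L$ be a subalgebra of a Lie algebra $E$. An \emph{invariant product on $L$ with values in $E$} is a symmetric bilinear map $\circ\colon L\times L\to E$ such that
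\begin{equation}\label{inv}
[a,x\circ y]=[a,x]\circ y+x\circ[a,y],\qquad a,x,y\in L.
\end{equation}
If $E$ is not mentioned, then $E=L$.
\end{Def}

It is well known that $A$ is flexible if and only if its commutator and circle product satisfy (\ref{inv}), see \cite{My3}. Thus flexible algebras with $A^{(-)}=L$ are the same as invariant products on $L$, and $A$ is a Lie algebra exactly when $\circ=0$.

Put $T_x(y)=x\circ y$. The operator form of (\ref{inv}) is
\begin{equation}\label{op}
[\ad a,T_x]=T_{[a,x]}.
\end{equation}
The next lemma follows at once from it.

\begin{Lem}\label{basic}
$1)$ The set $\{x\in L: T_x=0\}$ is an ideal of $L$.\\
$2)$ If $E=L$, then $\tr T_x=0$ for $x\in[L,L]$, and $\tr T_xT_y$ is an invariant symmetric form on $L$.
\end{Lem}

\subsection{Simple Lie algebras}
Let $\OO(m)$ be the divided power algebra in $x_1,\dots,x_m$, and let $W(m)=\sum\OO(m)\partial_i$, with their standard gradings. Their completions are $\widehat\OO$ and $\widehat W$. For $\n=(n_1,\dots,n_m)$ put $\delta_i=p^{n_i}-1$ and $|\n|=\sum n_i$. The subalgebra $\OO=\OO(m;\n)$ is spanned by the monomials $x^{(a)}$ with $a_i\leq\delta_i$, and $W(m;\n)=\sum\OO\partial_i$. A subalgebra $L\subseteq\widehat W$ is filtered by $L_{(i)}=L\cap\widehat W_{(i)}$, so that $\gr L\subseteq W(m)$.

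We use the classification of Block, Wilson, Strade and Premet, together with the description of filtered algebras of Cartan type by differential forms (see \cite{PS}, \cite[Vol.~I, Chapters 4 and 6]{St}, \cite{Wil}, \cite{Skr}).

\begin{Th}\label{class}
Every simple Lie algebra is isomorphic to an algebra $L$ of one of the following kinds.

$(a)$ A classical simple algebra $($this includes the exceptional types and $\mathfrak{psl}_N$ with $p\mid N)$.

$(b)$ One of the graded algebras $W(m;\n)$, $K(m;\n)^{(1)}$, or a Melikian algebra $(p=5)$.

$(c)$ A subalgebra of $W(m;\n)$, $m\geq3$, such that $M=S(m;\n)^{(1)}$ is an ideal of $\gr L$, and $\dim L$ equals either $\dim M$ or $(m-1)p^{|\n|}$.

$(d)$ The last term of the derived series of $H(\omega)=\{D\in W(m;\n): D\omega=0\}$. Here $m$ is even, $\omega=u\omega'$ is a closed nondegenerate $2$-form, $\omega'$ has coefficients in $\OO$, and $u$ is a unit of $\widehat\OO$ with $u^{-1}\partial_iu\in\OO$ for all $i$. For every such $\omega$ the algebra $L$ is simple, and in suitable coordinates $\gr L$ has the ideal $M=H(m;\n)^{(2)}$, of dimension $p^{|\n|}-2$.
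\end{Th}

\subsection{Hamiltonian algebras}
Let $L$ be as in $(d)$. It is \emph{of the first type} if $u\in\OO$, and \emph{of the second type} otherwise. For $f\in\widehat\OO$ define $X_f\in\widehat W$ by $\omega(X_f,\cdot)=df$. The kernel of $f\mapsto X_f$ is $\F$, and
\begin{equation}\label{ham}
X_{fg}=fX_g+gX_f,\qquad [D,X_f]=X_{Df},\qquad [D,D']=X_{\omega(D',D)}\qquad(D,D'\in H(\omega)).
\end{equation}
For the first type, $X_f\in H(\omega)$ for all $f\in\OO$, and $\{f,g\}=X_f(g)$ is a Poisson bracket on $\OO$. In this case the Pfaffian $\Pf$ of the matrix of $\omega$ is a unit of $\OO$, and we denote by $\int f$ the coefficient of $x^{(\delta)}$ in $f\Pf$. Every nonzero ideal of $\OO$ contains $x^{(\delta)}$, so the form $\int fg$ is nondegenerate.

\begin{Lem}\label{hamlem}
$1)$ $L\subseteq\{X_f:f\in u\OO\}$.\\
$2)$ If $L$ is of the second type, then $\OO\cap u\OO=0$.\\
$3)$ If $L$ is of the first type, then $\int Df=0$ for $D\in H(\omega)$, $f\in\OO$. Moreover, $L=\{X_f:f\in\OO\}$ if and only if $\int1\neq0$.
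\end{Lem}
\begin{proof}
$1)$ follows from (\ref{ham}), since $L=[L,L]$.

$2)$ The set $\{g\in\OO:ug\in\OO\}$ is an ideal of $\OO$. It is stable under all $\partial_i$, because $u^{-1}\partial_iu\in\OO$. If it is nonzero, it therefore contains $1$, and $u\in\OO$.

$3)$ Applying $D$ to the determinant $\Pf^2$ and using $D\omega=0$, we get $D(\Pf)=-\dv(D)\Pf$. Hence $\Pf\cdot Df=\sum_i\partial_i(\Pf\cdot D(x_i)f)$, and this element does not involve $x^{(\delta)}$.

If $L=\{X_f:f\in\OO\}$, then $L=[L,L]$ gives $\OO=\F+L(\OO)$, so $\int1\neq0$. Conversely, let $\int1\neq0$ and put $P=\{f\in\OO:\int f=0,\ X_f\in L\}$. As $L$ is an ideal of $H(\omega)$, we have $L(\OO)\subseteq P$. If $g$ is orthogonal to $P$, then $\int f\,Dg=-\int g\,Df=0$ for all $f\in\OO$, $D\in L$, so $L(g)=0$. Since $\gr L$ contains all $\partial_i$, the algebra $L$ spans $W(m;\n)$ over $\OO$, and $g\in\F$. Thus $P$ has codimension $1$ and $\OO=\F\oplus P$.
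\end{proof}

\subsection{Examples}
Let $U$ and $t\colon U\to\F$ be one of the following.

$1)$ $U$ is the algebra of $N\times N$ matrices, where $N\geq3$ and $p\nmid N$, and $t=\frac1N\tr$.

$2)$ $U$ is $\OO$ with the multiplication $fg+\frac12\{f,g\}$, for a form $\omega$ of the first type with $\int1\neq0$, and $t(f)=\int f/\int1$. Such forms exist for all $m=2r$ and all $\n$, for instance
\[\omega=\sum_{i=1}^r\bigl(1+x_i^{(\delta_i)}x_{r+i}^{(\delta_{r+i})}\bigr)\,dx_i\wedge dx_{r+i}.\]

In both cases $U$ is a Lie-admissible noncommutative Jordan algebra, $t(1)=1$ and $t([U,U])=0$. The space $U_0=\ker t$ is a simple Lie algebra. It is $\mathfrak{sl}_N$ in the first case, and a Hamiltonian algebra of dimension $p^{|\n|}-1$ in the second, by Lemma \ref{hamlem}. The circle product of $U$ gives an invariant product on $U_0$:
\[x\odot y=x\circ y-t(x\circ y)1.\]

\begin{Def}
A Lie algebra isomorphic to some $U_0$ is said to be \emph{of trace type}. For $\lambda\in\F$ we denote by $U_0(\lambda)$ the space $U_0$ with the multiplication $\frac12[x,y]+\lambda\,x\odot y$.
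\end{Def}

\begin{Lem}\label{notpa}
The product $\odot$ is not power-associative. In particular, it is nonzero.
\end{Lem}
\begin{proof}
Let $x\in U_0$ and $t_k=t(x^k)$, with powers taken in $U$. Then
\[(x\odot x)\odot(x\odot x)-x\odot(x\odot(x\odot x))=-t_2x^2+t_3x+t_2^2 1.\]
The form $t(x\circ y)$ is nondegenerate on $U_0$, and $U$ has elements of degree at least $3$. So the conditions that $t_2\neq0$ and that $1,x,x^2$ are linearly independent define nonempty Zariski open subsets of $U_0$. On their intersection the right side is nonzero.
\end{proof}

\section{Invariant products on classical Lie algebras}

This case is the same as in characteristic $0$ (compare \cite{Car}). We include the short standard argument, because we need invariance under the Lie algebra only, and we need the algebras $\mathfrak{psl}_N$.

\begin{Prop}\label{classical}
Let $L$ be a classical simple Lie algebra with a nonzero invariant product. Then $L=\mathfrak{sl}_N$ with $N\geq3$ and $p\nmid N$, and the product is a multiple of $\odot$.
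\end{Prop}
\begin{proof}
Let $L=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$, let $\theta$ be the highest root, and let $\mu\colon L\otimes L\to L$ be a module homomorphism. The operator $\mu(e_{-\theta},\cdot)$ commutes with $\ad\mathfrak n^-$, and $e_\theta$ generates $L$ as an $\mathfrak n^-$-module. If $h=\mu(e_{-\theta},e_\theta)$ is zero, it follows that $\mu(e_{-\theta},L)=0$, and $\mu=0$ by simplicity. So $h$ determines $\mu$.

The element $h$ commutes with $\mathfrak h$, hence lies in $\mathfrak h$. Since $L$ has no center, $h$ is determined by the values of the simple roots on it. If a simple root $\alpha$ is orthogonal to $\theta$, then $e_\alpha$ commutes with $e_{\pm\theta}$, and so $\alpha(h)=0$. Exactly one simple root is not orthogonal to $\theta$, except in type $A_{N-1}$, $N\geq3$, where there are two, $\alpha_1$ and $\alpha_{N-1}$. If $p\mid N$, then $\sum i\alpha_i=0$ on $\mathfrak h$, which forces $\alpha_1(h)=\alpha_{N-1}(h)$.

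Thus the space of all $\mu$ has dimension at most $2$ for the algebras in the statement, and at most $1$ for the others. One dimension is taken by the bracket, which is skew-symmetric.
\end{proof}

\section{Invariant products on graded Lie algebras}

In this section $M=\bigoplus_{i\geq-q}M_i$ is one of the graded simple algebras $W(m;\n)$, $S(m;\n)^{(1)}$, $H(m;\n)^{(2)}$ (depth $q=1$), $K(m;\n)^{(1)}$ ($q=2$), or a Melikian algebra ($q=3$). If $q=1$, we put $E=W(m)$ and let $G\subseteq W(m;\n)$ be any graded subalgebra containing $M$ as an ideal. If $q>1$, we put $E=G=M$. Write $V=M_{-q}$, $M_-=\sum_{i<0}M_i$ and $M_+=\sum_{i>0}M_i$.

The following properties can be read off from the multiplication tables \cite[Vol.~I, Chapter 4]{St}.

\smallskip
(G1) $M_{-1}$ generates $M_-$, and the centralizer of $M_{-1}$ in $E$ is $V$.

(G2) Let $q=1$. Then $M_0$ acts on $V=\langle\partial_1,\dots,\partial_m\rangle$ as $\mathfrak{gl}(V)$, $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$, respectively. For each $j$ the space $M_2$ contains an element $x_j^{(3)}v$ with $0\neq v\in V$.

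(G3) Let $q>1$. Then some $h\in M_0$ acts on each $M_i$ as multiplication by $i$. The space $M_{-2}$ is one-dimensional, and the bracket is a nondegenerate alternating form on $M_{-1}$. A subalgebra of $M_0$ acts on $M_{-1}$ as $\mathfrak{sp}(M_{-1})$ and annihilates $M_{-2}$.
\smallskip

We fix an invariant product on $G$ with values in $E$ which is homogeneous of some degree $d$, that is, $G_i\circ G_j\subseteq E_{i+j+d}$.

\begin{Lem}\label{neg}
$M_-\circ M_-=0$.
\end{Lem}
\begin{proof}
Let $q=1$ and $0\neq v\in V$. The element $v\circ v$ commutes with the centralizer of $v$ in $M$. Hence it lies in $V$ by (G1), and then in $\F v$ by (G2). Choose $h\in M_0$ with $[h,v]=v$. Then $v\circ v=[h,v\circ v]=2\,v\circ v$, so $v\circ v=0$.

Let $q>1$ and suppose that $M_{-i}\circ M_{-j}\neq0$, where $i,j\geq1$ and $i+j$ is as large as possible. This product commutes with $M_{-1}$, so it lies in $V$, and $d=i+j-q$. Thus $|d|\leq3$. Applying the element $h$ of (G3) we see that $p\mid d$. Therefore $d=0$ and $i+j=q$.

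Now $\circ\colon M_{-1}\times M_{-1}\to M_{-2}$ is a symmetric form invariant under $\mathfrak{sp}(M_{-1})$, so it is zero. For $u,v\in M_{-1}$ this gives $0=[v,u\circ u]=2\,u\circ[v,u]$, whence $M_{-1}\circ M_{-2}=0$ as well. This contradicts $i+j=q$.
\end{proof}

The next lemma confines the image of $T_z$, $z\in V$, to the lowest degrees. For $q=1$ its proof is the familiar argument that Euclidean Killing fields are affine.

\begin{Lem}\label{low}
Let $z\in V$. Then $z\circ G\subseteq E_{-1}+E_0$ if $q=1$, and $z\circ G\subseteq M_-$ if $q>1$.
\end{Lem}
\begin{proof}
For $u,v\in M_-$ and $x\in G$, relation (\ref{inv}) and Lemma \ref{neg} give
\begin{equation}\label{kill}
[u,v\circ x]+[v,u\circ x]=v\circ[u,x]+u\circ[v,x]=-[x,u\circ v]=0.
\end{equation}
Write $D_u$ for $\ad u$ on $E$. Then (\ref{kill}) says that $D_uT_v$ is skew-symmetric in $u,v$. Since $z$ is central in $M_-$, the operator $D_uD_vT_z=-D_zD_uT_v$ is also skew-symmetric in $u,v$. Hence
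\begin{equation}\label{half}
2D_uD_vT_z=D_{[u,v]}T_z,\qquad u,v\in M_-.
\end{equation}
We may assume $z\neq0$. If $q\leq2$, then $[u,v]\in\F z$ and $D_zT_z=0$, so $D_uD_vT_z=0$.

Let $q=3$. Applying (\ref{half}) twice, we get $4D_uD_vD_wT_z=D_{[u,[v,w]]}T_z$. Alternating in $u,v$ yields $4D_{[u,v]}D_wT_z=D_{[[u,v],w]}T_z$. By (\ref{half}) the left side equals $2D_{[[u,v],w]}T_z$. Therefore $D_{[[u,v],w]}T_z=0$ for all $u,v,w\in M_-$, and so $D_uD_vD_wT_z=0$.

By (G1), a nonzero element of $E_j$ annihilated by $(\ad M_{-1})^k$ has $j\leq k-1-q$. It remains to take $k=2$ for $q\leq2$ and $k=3$ for $q=3$.
\end{proof}

\begin{Lem}\label{tau}
There is a functional $\tau\in G^*$ such that $z\circ x=\tau(x)z$ for all $z\in V$, $x\in G$.
\end{Lem}
\begin{proof}
The graded space $z\circ G$ is stable under the centralizer of $z$ in $G$. So if $[c,z]=0$, $y\in z\circ G$, and $[c,y]$ has a degree excluded by Lemma \ref{low}, then $[c,y]=0$. We use this to show that $z\circ G\subseteq\F z$ for each standard basis vector $z$ of $V$.

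\smallskip
\emph{Case $q=1$.} Let $y=\sum a_k\partial_k\in(\partial_i\circ G)\cap V$ and $j\neq i$. The element $c=x_j^{(3)}v$ of (G2) commutes with $\partial_i$, and $[y,c]=a_jx_j^{(2)}v\in E_1$. Hence $a_j=0$, and $(\partial_i\circ G)\cap V\subseteq\F\partial_i$.

Now let $x\in G$ be homogeneous with $V\circ x\subseteq E_0$. Then $[V,\partial_i\circ x]\subseteq(\partial_i\circ G)\cap V$, so $\partial_i\circ x=\ell_i\partial_i$ for a linear form $\ell_i$. By (\ref{kill}), $\partial_i(\ell_j)\partial_j+\partial_j(\ell_i)\partial_i=0$ for all $i,j$. Therefore all $\ell_i$ vanish.

\smallskip
\emph{Case $q=2$.} Realize $M$ in $\OO$ with the contact bracket. Then $V=\F1$ and $M_{-1}=\langle x_1,\dots,x_{m-1}\rangle$, and on functions independent of $x_m$ the bracket is the standard Poisson bracket. The elements $x_j^{(3)}\in M_1$, $j<m$, commute with $1$, and they map $M_{-1}$ to $M_0$ with zero common kernel. Hence $1\circ G\subseteq\F1$.

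\smallskip
\emph{Case $q=3$.} Here $M=\OO(2;\n)\oplus W(2;\n)\oplus\widetilde W(2;\n)$, with $V=\langle\partial_1,\partial_2\rangle$, $M_{-2}=\F1$, $M_{-1}=\langle\tilde\partial_1,\tilde\partial_2\rangle$ and $M_0=\langle x_i\partial_j\rangle$. The subalgebra $W(2;\n)$ acts by
\[[D,f]=Df-2\dv(D)f,\qquad [D,\widetilde{D'}]=\widetilde{[D,D']}+2\dv(D)\widetilde{D'}.\]
The element $c=x_2^{(2)}\partial_2\in M_3$ commutes with $\partial_1$, and
\[[c,\partial_2]=-x_2\partial_2,\quad[c,1]=-2x_2,\quad[c,\tilde\partial_1]=2x_2\tilde\partial_1,\quad[c,\tilde\partial_2]=x_2\tilde\partial_2.\]
These four elements are linearly independent and have nonnegative degrees. Hence $\partial_1\circ G\subseteq\F\partial_1$. In the same way $\partial_2\circ G\subseteq\F\partial_2$.

\smallskip
If $\dim V=1$, the proof is finished. Otherwise we have $\partial_i\circ x=\tau_i(x)\partial_i$. Given $i\neq j$, choose $a\in M_0$ with $[a,\partial_i]=\partial_j$. Applying $\ad a$ gives $\tau_j(x)\partial_j+\tau_i([a,x])\partial_i=\tau_i(x)\partial_j$, so $\tau_i=\tau_j$.
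\end{proof}

\begin{Prop}\label{graded}
We have $x\circ y=\tau(x)y+\tau(y)x$ for all $x,y\in G$. The functional $\tau$ vanishes on $M$ and on all $G_i$ with $i\neq-d$. In particular, $M$ has no nonzero invariant products.
\end{Prop}
\begin{proof}
The space $V$ is stable under $M_-+M_0$, and $M$ is simple. By the Poincar\'e--Birkhoff--Witt theorem, $V$ generates $M$ as an $M_+$-module. Let $y\neq0$ lie in the top component of $M$. Then $T_y$ commutes with $\ad M_+$ and acts on $V$ as the scalar $\tau(y)$, so it acts as this scalar on all of $M$. By (\ref{op}), $[M,y]\circ M=0$. Lemma \ref{basic}, applied to the restriction of $\circ$ to $M$, now gives $M\circ M=0$. In particular, $\tau(M)=0$.

Let $x\in G$. Since $[M,x]\subseteq M$, the restriction of $T_x$ to $M$ commutes with $\ad M$, so it is the scalar $\tau(x)$. For $x,y\in G$ and $a\in M$, relation (\ref{inv}) becomes
\[[a,x\circ y]=[a,\tau(y)x+\tau(x)y].\]
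The centralizer of $M$ in $E$ is zero by (G1), which proves the formula. The statement on degrees follows from homogeneity. Finally, the homogeneous components of any invariant product on $M$ are invariant products, and so they all vanish.
\end{proof}

\section{Invariant products on filtered Lie algebras}

Let $L$ and $M$ be as in case $(c)$ or $(d)$ of Theorem \ref{class}, and put $G=\gr L$.

\begin{Lem}\label{filt}
Let $\circ$ be a nonzero invariant product on $L$ with values in $\widehat W$. Then:\\
$1)$ $\dim L>\dim M$;\\
$2)$ if $\dim L=\dim M+1$, every invariant product on $L$ with values in $\widehat W$ is a multiple of $\circ$;\\
$3)$ if $L\circ L\subseteq L$, then $\dim L\equiv-1\pmod p$, and the form $\tr T_xT_y$ is nonzero.
\end{Lem}
\begin{proof}
Let $d$ be the largest integer such that $L_{(i)}\circ L_{(j)}\subseteq\widehat W_{(i+j+d)}$ for all $i,j$. Then $\circ$ induces a nonzero invariant product of degree $d$ on $G$ with values in $W(m)$, its leading term. By Proposition \ref{graded}, the leading term is $\tau(x)y+\tau(y)x$, where $\tau$ is a nonzero functional on $G/M$ supported in degree $-d$. This proves $1)$.

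$2)$ If $\dim G/M=1$, then all nonzero products have the same $d$, and their leading terms are proportional. A linear combination in which the leading terms cancel must therefore be zero.

$3)$ Choose $c\in L_{(-d)}$ whose image $\bar c\in G_{-d}$ satisfies $\tau(\bar c)=1$. The operator $T_c$ preserves the filtration of $L$ and induces the map $x\mapsto x+\tau(x)\bar c$ on $G$. This map has eigenvalue $2$ on $\bar c$ and is the identity on $\ker\tau$. Hence
\[\tr T_c=\dim L+1,\qquad\tr T_c^2=\dim L+3.\]
The first trace is zero by Lemma \ref{basic}, so the second equals $2$.
\end{proof}

\begin{Prop}\label{cartan}
If $L$ has a nonzero invariant product, then $L$ is a Hamiltonian algebra of trace type and the product is a multiple of $\odot$.
\end{Prop}
\begin{proof}
In case $(c)$ either $\dim L=\dim M$ or $p\mid\dim L$, and Lemma \ref{filt} excludes both. In case $(d)$ we have $p^{|\n|}-2\leq\dim L\leq p^{|\n|}$ by Lemma \ref{hamlem}. So Lemma \ref{filt} gives $\dim L=p^{|\n|}-1=\dim M+1$.

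Suppose that $L$ is of the second type. By Lemma \ref{hamlem}, each element of $L$ equals $X_f$ for a unique $f\in u\OO$. By (\ref{ham}), the formula $X_f\star X_g=X_{fg}$ defines an invariant product on $L$ with values in $\widehat W$. It is a multiple of the given product by Lemma \ref{filt}, so its values lie in $L$. Take $X_f\in L\setminus L_{(0)}$. Then $2fX_f=X_f\star X_f\in W(m;\n)$, and one of the coefficients of $X_f$ is a unit of $\OO$. Hence $f\in\OO\cap u\OO=0$, a contradiction.

Thus $L$ is of the first type, and $L=\{X_f:f\in\OO\}$ by dimension. Lemma \ref{hamlem} shows that $\int1\neq0$, so $L$ is of trace type. The product is proportional to $\odot$ by Lemma \ref{filt}.
\end{proof}

Propositions \ref{classical}, \ref{graded} and \ref{cartan} cover all cases of Theorem \ref{class}. Together they give the following result.

\begin{Th}\label{simple}
Let $A$ be a flexible algebra such that $A^{(-)}$ is a simple Lie algebra. Then either $A$ is a Lie algebra, or $A\cong U_0(\lambda)$ with $\lambda\neq0$. In the second case $A^{(-)}$ is $\mathfrak{sl}_N$ with $N\geq3$ and $p\nmid N$, or a Hamiltonian algebra of the first type and of dimension $p^{|\n|}-1$.
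\end{Th}

\section{Invariant products on semisimple Lie algebras}

Now let $L$ be any semisimple Lie algebra. Its minimal ideals are perfect and centerless, and their direct sum $\Soc L$ has zero centralizer. So we regard $L$ as a subalgebra of $\Der(\Soc L)$. The centroid $\Gamma$ of $\Soc L$ consists of the operators commuting with $\ad(\Soc L)$. It is a commutative algebra, equal to the direct sum of the centroids $\Gamma(I)$ of the minimal ideals $I$. The space $\Der(\Soc L)$ is a $\Gamma$-module, $L$ acts on $\Gamma$ by $x\cdot\gamma=[\ad x,\gamma]$, and
\begin{equation}\label{cent}
[x,\gamma y]=(x\cdot\gamma)y+\gamma[x,y].
\end{equation}

By Block's theorem \cite{Bl}, a minimal ideal $I$ is the tensor product of a simple Lie algebra and a truncated polynomial algebra, and the latter lies in $\Gamma(I)$. If $L\cdot\Gamma(I)=0$, then $\Gamma(I)=\F$ by Schur's lemma. Therefore
\begin{equation}\label{block}
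L\cdot\Gamma(I)=0\quad\Longrightarrow\quad I\text{ is simple}.
\end{equation}

\begin{Lem}\label{bilinear}
An invariant product on a perfect centerless Lie algebra is bilinear over its centroid.
\end{Lem}
\begin{proof}
For $\gamma$ in the centroid put $B(a,b)=\gamma(a\circ b)-(\gamma a)\circ b$. Expanding both sides of $\gamma[c,a\circ b]=[\gamma c,a\circ b]$, we get
\begin{equation}\label{B}
B([c,a],b)+B([c,b],a)=0.
\end{equation}
So $B([c,a],b)$ is alternating in its three arguments, and
\[R(a,b,c,e):=B([a,b],[c,e])=B([[c,e],a],b).\]
The map $R$ is skew-symmetric in $a,b$ and in $c,e$, and its cyclic sum over $a,c,e$ vanishes by the Jacobi identity. These are the symmetries of a curvature tensor, and as usual they imply $R(a,b,c,e)=R(c,e,a,b)$. Since the algebra is perfect, $B$ is symmetric. Now (\ref{inv}) and (\ref{B}) give $[c,B(a,b)]=B([c,a],b)+B(a,[c,b])=0$, so $B=0$.
\end{proof}

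\begin{Remark}
This proof works over any field of characteristic not $2$. Hence Theorem \ref{simple} extends to an arbitrary field of characteristic $p>3$: if $A$ is flexible and $A^{(-)}$ is a simple Lie algebra with centroid $K$, then $A$ is a Lie algebra or a $K$-form of some $U_0(\lambda)$.
\end{Remark}

\begin{Lem}\label{split}
Let $I$ be a minimal ideal of $L$, let $Q$ be an $L$-module annihilated by $I$, and let $\beta\colon L\times L\to Q$ be a symmetric $L$-equivariant bilinear map with $\beta(I,I)\neq0$. Then $I$ is simple and is a direct summand of $L$.
\end{Lem}
\begin{proof}
We have $\beta([x,a],y)=\beta(x,[a,y])$ for $a\in I$ and $x,y\in L$. For $a,b,c\in I$ and $\gamma\in\Gamma(I)$ this gives
\[\beta(\gamma[a,b],c)=\beta(a,[\gamma b,c])=\beta(a,[b,\gamma c])=\beta([a,b],\gamma c).\]
So $\gamma$ is self-adjoint on $I$. Then for $x\in L$
\[\beta([x,\gamma a],b)=\beta(x,[a,\gamma b])=\beta([x,a],\gamma b)=\beta(\gamma[x,a],b),\]
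that is, $\beta((x\cdot\gamma)a,I)=0$. The radical of $\beta$ on $I$ is an ideal of $L$, so it is zero. Hence $x\cdot\gamma=0$, and $I$ is simple by (\ref{block}).

Composing $\beta$ with a suitable functional on $Q$, we obtain an $I$-invariant scalar form $\beta_0$ on $L$ which is nonzero, hence nondegenerate, on $I$. Then $L=I\oplus I^\perp$. For $x\in I^\perp$ and $a,b\in I$ we have $\beta_0([x,a],b)=\beta_0(x,[a,b])=0$. So $I^\perp$ is the centralizer of $I$, which is an ideal.
\end{proof}

Fix an invariant product on $L$ and a minimal ideal $I$. Let $\pi\colon L\to\Der I$ be the adjoint action. We identify $I$ with $\pi(I)$ and put $x*y=\pi(x\circ y)$.

\begin{Lem}\label{minimal}
$1)$ $L*I\subseteq I$.\\
$2)$ If $I*I\neq0$, then $I$ is a direct summand of $L$ of trace type, and $*$ is a multiple of $\odot$ on $I$.
\end{Lem}
\begin{proof}
$1)$ Suppose that $I*I\not\subseteq I$. Then Lemma \ref{split} applies to $Q=\pi(L)/I$ and $\beta(x,y)=x*y+I$. It gives $\pi(L)=I$, a contradiction. So $I*I\subseteq I$. For $x\in L$ and $a,b\in I$ we now get $x*[a,b]=[a,x*b]-[a,x]*b\in I$, and $I$ is perfect.

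$2)$ In this part $T_x$, $x\in L$, denotes the operator $a\mapsto x*a$ on $I$. These operators satisfy (\ref{op}). Let $a\in I$ and $\gamma\in\Gamma(I)$. By Lemma \ref{bilinear}, $T_{\gamma a}=\gamma T_a$. We compute $T_{[x,\gamma a]}$ first by (\ref{cent}) and then by (\ref{op}):
\[(x\cdot\gamma)T_a+\gamma T_{[x,a]}=[T_x,\gamma\ad a]=[T_x,\gamma]\ad a+\gamma T_{[x,a]}.\]
Thus $(x\cdot\gamma)(a*b)=[T_x,\gamma]([a,b])$ for $a,b\in I$. The left side is symmetric in $a,b$ and the right side is skew-symmetric, so both vanish. The span of $I*I$ is a nonzero ideal of $L$, so it equals $I$. Hence $x\cdot\gamma=0$, and $I$ is simple by (\ref{block}).

By Theorem \ref{simple}, $I$ is of trace type and $*$ is a multiple of $\odot$ on it. If $I=\mathfrak{sl}_N$, then the invariant form $\tr\pi(x)\pi(y)$ on $L$ restricts to the Killing form of $I$, which is nonzero because $p\nmid2N$. If $I$ is Hamiltonian, then the invariant form $\tr T_xT_y$ on $L$ is nonzero on $I$ by Lemma \ref{filt}. In both cases $I$ is a direct summand by Lemma \ref{split}.
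\end{proof}

\begin{Def}
We denote by $\Phi(L)$ the vector space of those $L$-module homomorphisms $\varphi\colon L\to\Gamma$ for which the derivation $\varphi(x)x$ of $\Soc L$ lies in $L$ for every $x\in L$.
\end{Def}

The socle is perfect and acts trivially on $\Gamma$, so every $\varphi\in\Phi(L)$ vanishes on it.

\begin{Th}\label{semisimple}
Let $L$ be a semisimple Lie algebra. Let $I_1,\dots,I_k$ be all its simple direct summands of trace type, and let $\pi_i\colon L\to I_i$ be the projections. The flexible algebras $A$ with $A^{(-)}=L$ are exactly those with the multiplication
\begin{equation}\label{answer}
xy=\tfrac12[x,y]+\sum_{i=1}^k\lambda_i\,\pi_i(x)\odot\pi_i(y)+\varphi(x)y+\varphi(y)x,
\end{equation}
where $\lambda_i\in\F$ and $\varphi\in\Phi(L)$. These parameters are uniquely determined by the multiplication. If $L$ is a direct sum of simple algebras, then $\varphi=0$, and $A$ is a direct sum of simple Lie algebras and algebras $U_0(\lambda)$.
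\end{Th}
\begin{proof}
For $\varphi\in\Phi(L)$ the element $\varphi(x)y+\varphi(y)x$ lies in $L$ by linearization, and this product is invariant by (\ref{cent}). So (\ref{answer}) defines a flexible algebra. The restriction of its circle product to $I_i$ determines $\lambda_i$, and then the products $x\circ a$ with $a\in\Soc L$ determine $\varphi(x)$.

Conversely, let $\circ$ be an invariant product on $L$. By Lemma \ref{minimal}, after subtracting multiples of the products $\pi_i(x)\odot\pi_i(y)$ we may assume that $I*I=0$ for every minimal ideal $I$. Let $\varphi_I(x)$ be the operator $a\mapsto x*a$ on $I$. By (\ref{op}) it commutes with $\ad I$, and $\varphi_I\colon L\to\Gamma(I)$ is a module homomorphism. For $a\in I$ we apply $\pi$ to (\ref{inv}) and get
\[[x\circ y,a]=[x,a]*y+x*[y,a]=\varphi_I(y)[x,a]+\varphi_I(x)[y,a].\]
Put $\varphi=\sum_I\varphi_I$. Then $x\circ y=\varphi(x)y+\varphi(y)x$ in $\Der(\Soc L)$, and so $\varphi\in\Phi(L)$. The last statement holds because $\varphi(\Soc L)=0$.
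\end{proof}

\begin{Remark}
Every functional on $L/[L,L]$ belongs to $\Phi(L)$. Maps with nonscalar values also occur. Let $\OO_0\subset\OO$ be a Hamiltonian algebra of trace type, let $\mathfrak s$ be a simple Lie algebra, and put $L=(\mathfrak s\otimes\OO)\rtimes\OO_0$. Then $\Gamma=\OO$, and the projection $L\to\OO_0$ lies in $\Phi(L)$ because $fX_f=\frac12X_{f^2}$.
\end{Remark}

\section{Power-associative algebras}

It remains to answer Albert's question in its original form. By (\ref{inv}), any two circle products of copies of one element commute. So a flexible algebra is power-associative if and only if its circle product is. We write $x^1=x$ and $x^{k+1}=x\circ x^k$.

\begin{Th}\label{pa}
The algebra $(\ref{answer})$ is power-associative if and only if all $\lambda_i$ are zero and
\begin{equation}\label{cubic}
\varphi(x^3)=3\varphi(x)\varphi(x^2)-2\varphi(x)^3\qquad\text{for all }x\in L.
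\end{equation}
In particular, a flexible power-associative algebra whose commutator algebra is a direct sum of simple Lie algebras is itself a Lie algebra.
\end{Th}
\begin{proof}
Suppose that the algebra is power-associative. The circle product restricts to $\lambda_i\odot$ on $I_i$, so $\lambda_i=0$ by Lemma \ref{notpa}. Then $x\circ a=\varphi(x)a$ for $a\in\Soc L$. Linearizing $x^2\circ x^2=x\circ x^3$ in the direction of $a$, we get
\[4\varphi(x)\varphi(x^2)a=\bigl(\varphi(x^3)+\varphi(x)\varphi(x^2)+2\varphi(x)^3\bigr)a,\]
which is (\ref{cubic}).

Conversely, let all $\lambda_i$ vanish and let (\ref{cubic}) hold. Its linearization is
\begin{equation}\label{lincubic}
\varphi(x^2\circ y)+2\varphi(x\circ(x\circ y))=3\varphi(x^2)\varphi(y)+6\varphi(x)\varphi(x\circ y)-6\varphi(x)^2\varphi(y).
\end{equation}
Fix $x$. In a commutative extension of $\Gamma$ choose $\alpha,\beta$ with $\alpha+\beta=2\varphi(x)$ and $\alpha\beta=2\varphi(x)^2-\varphi(x^2)$. The elements
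\[s_k=\tfrac12(\alpha^k+\beta^k),\qquad\gamma_k=\alpha^{k-1}+\alpha^{k-2}\beta+\dots+\beta^{k-1}\]
lie in $\Gamma$ and satisfy $s_i\gamma_j+s_j\gamma_i=\gamma_{i+j}$. We show by induction that every circle product of $k$ copies of $x$ equals $\gamma_kx$, and that $\varphi(x^k)=s_k$. This is clear for $k\leq2$. If $k=i+j\geq3$, then
\[x^i\circ x^j=(s_i\gamma_j+s_j\gamma_i)x=\gamma_kx.\]
Substituting $y=x^{k-2}$ in (\ref{lincubic}) now gives $\varphi(x^k)=(\alpha+\beta)s_{k-1}-\alpha\beta s_{k-2}=s_k$. This completes the induction, so the algebra is power-associative.
\end{proof}

A scalar-valued $\varphi$ always satisfies (\ref{cubic}). For example, $\mathfrak{pgl}_p$ with the multiplication $\frac12[x,y]+\tr(x)y+\tr(y)x$ is flexible and power-associative and has a semisimple commutator algebra, but it is not a Lie algebra.

\begin{Remark}
Characteristics $2$ and $3$ are not covered here. Our proof of Theorem \ref{simple} relies on Theorem \ref{class}, which has no known analogue in these characteristics.
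\end{Remark}

\end{document}
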